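# Filling a Square with a Fixed-Angle Orthogonal Chain is NP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

A fixed-angle orthogonal equilateral chain is a path or cycle of unit edges in which every joint is prescribed either to turn by $90^\circ$ or to go straight. We prove that it is NP-complete to decide whether such a chain with $s^2$ vertices can be folded to cover every point of an $s\times s$ grid. This settles the 2D Snake Cube problem, open since 2013. Hardness holds for both open and closed chains, even if every straight segment has length at most 2. This bound is optimal, because the problem is trivial when all segments have length 1.

We derive two consequences for chains that are not confined to a box. Optimal folding in the fixed-angle HP model is NP-complete even if every vertex is hydrophobic. Flattening a closed chain is NP-complete even if all but four of its segments have length at most 6.

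## 1 Introduction

In this paper, we determine the complexity of folding a chain so that it fills a square. The input is a chain of $s^2$ vertices joined by unit edges, with each joint labeled $90^\circ$ or $180^\circ$. The goal is to choose a left or right turn at each $90^\circ$ joint so that

1. no two vertices coincide; and
2. the vertices occupy exactly the points of an $s\times s$ grid.

Equivalently, we seek a Hamiltonian path or cycle of the grid that turns exactly at prescribed steps. This is the planar version of the Snake Cube puzzle.

Abel et al. [1] proved that filling a cube in 3D is NP-complete, and asked about 2D. Demaine, Ito, Lynch, and Uehara [3] proved NP-completeness of *packing* a chain into a square, where points may stay empty, and left the filling problem open. The closest later work is by the MIT Hardness Group [5]. They proved that filling is NP-hard for $2\times H\times W$ boxes, and for rectangles if some joints are wildcards. They also proved weak NP-hardness for rectangles when exponentially long chains are given in compressed form. The planar problem itself is their Open Problem 1.1.

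We prove that filling a square is NP-complete (Theorem 3). The reductions in [3, 5] force their foldings with long straight segments. Ours uses only segments of length 1 and 2, so no straight piece of the puzzle has more than three cubes. With length 1 alone the problem is trivial (Observation 1).

The same paper [3] introduced the fixed-angle HP model of protein folding and proved it NP-complete for chains with two H vertices. We show that it is also NP-complete when all vertices are H and all segments have length at most 2 (Theorem 10).

Finally, the main theorem of [3] states that it is strongly NP-complete to decide whether a closed chain has any noncrossing configuration in the plane. In that reduction the number of long segments grows with the formula. We show that four long segments suffice (Theorem 11).

We borrow three ideas. Passing a signal by flipping part of the chain across an axis, and forcing a frame by residues of segment lengths, both come from [3]. Counting how many long pieces can meet one grid line is in the spirit of the Segment Packing Lemma of [5].

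## 2 Preliminaries

### 2.1 Chains and Fillings

Throughout, a ***chain*** is a path (***open***) or cycle (***closed***) with unit-length edges, in which each vertex of degree 2 has a prescribed angle of $90^\circ$ or $180^\circ$. A ***configuration*** is a drawing in the plane with these lengths and angles. After a rigid motion its vertices lie in $\mathbb Z^2$, and it is ***noncrossing*** exactly when they are distinct.

A ***segment*** is a maximal straight subchain, and its ***length*** is its number of edges. Segments alternate between horizontal and vertical.

A ***filling*** of the $s\times s$ square is a noncrossing configuration with vertex set $\{0,\dots,s-1\}^2$. All problems in this paper are in NP, since the turn directions are a certificate.

**Observation 1.** *If $s\ge4$, no chain whose segments all have length 1 fills the $s\times s$ square.*

*Proof.* One of the four $2\times2$ corner blocks contains no endpoint of the chain, say the block at $(0,0)$. Each vertex in it has one horizontal and one vertical edge. So $(0,0)$ is joined to $(1,0)$ and $(0,1)$, and both of these are joined to $(1,1)$. This closes a 4-cycle. ∎

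### 2.2 Positive 1-in-3 SAT

An instance of ***positive 1-in-3 SAT*** has $N$ variables and $M\ge1$ clauses. Each clause is a set of three distinct variables. A ***solution*** is a truth assignment that makes exactly one variable of each clause true.

**Theorem 2** ([6]; [4, Problem LO4]). *Deciding whether an instance of positive 1-in-3 SAT has a solution is NP-complete.*

## 3 Filling a Square is NP-complete, Even with Segments of Length at Most 2

**Theorem 3.** *Deciding whether a chain with $s^2$ vertices fills the $s\times s$ square is NP-complete, even if every segment has length 1 or 2. This holds both for open chains and for closed chains.*

Given an instance of positive 1-in-3 SAT, set
$$K=24,\qquad w=10K(M+1),\qquad m=6w+10N,\qquad s=3m,$$
$$b=s-K-2w,\qquad a=b-w,\qquad k_c=a+10Kc\quad(1\le c\le M).$$
All these numbers are even, and $s=O(N+M)$. We construct a closed chain $C$, and an open chain $C'$ obtained from $C$ by deleting one edge. We show that $C$ fills the square if the instance has a solution, and that the instance has a solution if $C'$ fills the square. A filling by $C$ gives a filling by $C'$, so this proves both parts of the theorem.

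The chain sweeps back and forth across the square in $m$ ***passes***, numbered $0,\dots,m-1$ from the bottom. We describe every pass from left to right. Most passes are zig-zags three rows thick.

Pass 0 builds a pedestal in columns $a,\dots,b-1$, which pushes the other passes upward. Certain pairs of passes are slightly thinner in selected columns, and together they must cancel the pedestal exactly. Gadgets near the walls let some of these pairs slide sideways by four columns. The slides encode the truth assignment, and clause $c$ is checked near column $k_c$.

We use the following terms.

- ***Band*** $i$ consists of rows $3i,3i+1,3i+2$.
- ***Cut*** $j$ is the vertical line between columns $j-1$ and $j$.
- A ***bar*** is a segment that is vertical in the drawings below. It is ***short*** if it has length 1 and ***tall*** if it has length 2.
- The ***standard zig-zag*** in band $i$ has one tall bar in each column, and crosses cut $j$ in row $3i+2(j\bmod 2)$.

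In the figures, each grid point is one symbol, and consecutive columns are two characters apart.

### 3.1 Runs

A ***run*** is a subchain of tall bars joined by horizontal segments of length 1. In a filling, runs play the role of long rigid segments.

**Claim 4.** *Consider a filling by an open chain in which bars are vertical and both end segments are bars. Then all horizontal edges of a run point in the same direction. Thus a run of $\ell$ bars occupies three points in each of $\ell$ consecutive columns.*

*Proof.* Otherwise some inner bar of the run has both neighboring bars on the same side. Say it goes from $(x,y)$ to $(x,y+2)$, and its neighbors start at $(x+1,y)$ and $(x+1,y+2)$. The neighbors point away from each other, since each would otherwise end where the other starts.

Some vertex occupies $(x+1,y+1)$. The vertices above it, below it, and to its left already have two edges each. So it is an endpoint of the chain with a horizontal edge, contrary to assumption. ∎

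### 3.2 Cap and Adapter Gadgets

```
 ┌───
 └─┐
 ┌─┘
 └─┐          ┌─┐ ┌─┐          ┌───┐ ┌─
 ┌─┘          │ │ │ │          │ ┌─┘ │
 └───        ─┘ └─┘ └─        ─┘ └───┘
```
**Figure 1.** A cap and two adapters.

A ***cap*** of even height fills two columns, with one horizontal edge inside it in each row. It joins a path arriving in its bottom row to a path arriving in its top row. Figure 1 shows height 6.

An ***adapter*** fills at least four consecutive columns of one band, and begins and ends with a tall bar. Figure 1 shows two adapters of width 4. Reflecting them and appending tall bars gives an adapter of any width at least 4, entering and leaving in any desired top or bottom rows of the band.

### 3.3 Shifter Gadget

The ***shifter gadget*** fills a rectangle of 10 columns and 15 rows with five paths. From bottom to top, we call them $A,F,B,G,G'$. Figure 2 shows its two states.

```
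          state 0                       state 1
14 G' ─┐ ┌─┐ ┌─┐ ┌─┐ ┌─┐ ┌─      ─┐ ┌─┐ ┌─┐ ┌─┐ ┌─┐ ┌─
13     └─┘ └─┘ └─┘ └─┘ └─┘        └─┘ └─┘ └─┘ └─┘ └─┘
12     ┌─┐ ┌─┐ ┌─┐ ┌─┐ ┌─┐        ┌─┐ ┌─┐ ┌─┐ ┌─┐ ┌─┐
11 G  ─┘ └─┘ └─┘ └─┘ └─┘ └─      ─┘ └─┘ └─┘ └─┘ └─┘ └─
10     ┌───┐ ┌───┐ ┌─┐ ┌─┐        ┌───┐ ┌───┐ ┌─┐ ┌─┐
 9     └─┐ └─┘ ┌─┘ │ └─┘ │        └─┐ └─┘ ┌─┘ │ │ │ │
 8     ┌─┘ ┌─┐ └───┘ ┌─┐ └─       ┌─┘ ┌───┘ ┌─┘ └─┘ └─
 7     └─┐ │ └─┐ ┌─┐ │ └─┐        └─┐ │ ┌─┐ │ ┌─┐ ┌─┐
 6 B  ───┘ └─┐ │ │ └─┘ ┌─┘       ───┘ └─┘ └─┘ │ └─┘ │
 5 F  ─┐ ┌───┘ └─┘ ┌───┘ ┌─      ─┐ ┌───┐ ┌─┐ └───┐ └─
 4     │ │ ┌─┐ ┌─┐ │ ┌─┐ │        │ │ ┌─┘ │ │ ┌─┐ └─┐
 3     └─┘ │ └─┘ │ └─┘ └─┘        └─┘ │ ┌─┘ └─┘ │ ┌─┘
 2     ┌─┐ └───┐ └─┐ ┌─┐ ┌─       ┌─┐ └─┘ ┌───┐ └─┘ ┌─
 1     │ │ ┌─┐ └─┐ │ │ │ │        │ │ ┌─┐ └─┐ │ ┌─┐ │
 0 A  ─┘ └─┘ └───┘ └─┘ └─┘       ─┘ └─┘ └───┘ └─┘ └─┘
       0 1 2 3 4 5 6 7 8 9        0 1 2 3 4 5 6 7 8 9
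```
**Figure 2.** The shifter gadget.

In both states, the paths enter in rows $0,5,6,11,14$. They leave in rows $2,5,8,11,14$, the top rows of the five bands. All segments have length at most 2, provided that each path has a bar in the column just before the gadget and in the column just after it.

**Claim 5.** *Each of $F,G,G'$ has the same sequence of segment lengths in both states. The sequence of $A$ in state 0 is its sequence in state 1 followed by four more tall bars, each preceded by a horizontal unit edge. The same holds for $B$ with the states exchanged.*

*Proof.* State 1 arises from state 0 by reflecting the block of columns 2–9 and rows 0–10 across row 5. The paths enter this block in rows $0,5,10$ and leave it in rows $2,5,8$. So $F$ is reflected, and the parts of $A$ and $B$ inside the block trade places.

Starting from $(2,0)$, path $A$ makes the following moves (up, down, left, right, with exponents for length 2):
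$$\begin{aligned}
\text{state 0: }&\ \mathsf{U\,R\,D\,R^2\,U\,L\,U\ \ L^2\,U^2\,R\,D\,R\,U\,R\,D^2\ \ R\,D^2\,R\,U^2\,R\,D^2\,R\,U^2},\\
\text{state 1: }&\ \mathsf{U\,R\,D\,R^2\,U\,L\,U\ \ R^2\,D^2\,R\,U\,R\,D\,R\,U^2}.
\end{aligned}$$
The first fifteen lengths agree, which proves the claim for $A$. The claim for $B$ follows by the reflection. ∎

### 3.4 Pedestal Gadget

A ***shape*** is an integer function $h$ on cuts with $|h(j+1)-h(j)|=1$. The ***flat*** shape is $j\bmod2$. Cut $j$ is a ***peak*** if $h(j\pm1)=h(j)-1$. Define
$$\mathcal R(y,h)=\bigl\{(x,r):\ a\le x<b,\ \ 0\le r<y+2\min\{h(x),h(x+1)\}\bigr\}.$$
Let $h_0$ be flat outside $[a,b]$, and let
$$h_0(j)=\min\{j-a,\ b-j,\ 4-(j\bmod2)\}\qquad(a\le j\le b).$$
So from $a$ to $b$ its values are $0,1,2,3,4,3,4,\dots,3,4,3,2,1,0$.

The ***pedestal gadget*** is the following route for pass 0 (Figure 3).

1. Zig-zag to the right in band 0, going down in even columns, until reaching $(b-4,0)$.
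2. Continue with corners at $(b-2,0)$, $(b-2,1)$, $(b-3,1)$, $(b-3,3)$, $(b-4,3)$.
3. Zig-zag to the left in band 1 until reaching $(a+3,3)$.
4. Continue with corners at $(a+1,3)$, $(a+1,4)$, $(a+2,4)$, $(a+2,6)$, $(a+3,6)$.
5. Proceed to the right with one tall bar per column, crossing each cut $j$ in row $2h_0(j)$.

```
       ┌─┐ ┌─┐
       │ │ │ │
     ┌─┘ └─┘ └─┐
     │ ┌─┐ ┌─┐ │
   ┌─┘ │ │ │ │ └─┐
   └───┘ └─┘ └─┐ │
─┐ ┌─┐ ┌─┐ ┌─┐ │ └─┐
 │ │ │ │ │ │ │ └─┐ │
 └─┘ └─┘ └─┘ └───┘ └─
```
**Figure 3.** The pedestal in columns $a,\dots,b-1$, drawn for $b-a=10$.

In columns $a,\dots,b-1$, the pedestal covers exactly $\mathcal R(3,h_0)$. In columns $a+3,\dots,b-4$ it consists of three runs, one in each of bands 0, 1, and 2.

### 3.5 Pair Gadget

A ***plain*** pass has one tall bar in each column, with consecutive bars joined by unit edges. Let $J$ be a set of cuts strictly between $a$ and $b$, no two of them consecutive. A ***pair marked at $J$*** consists of two consecutive passes that are plain, except that both have short bars in columns $j-1$ and $j$ for every $j\in J$.

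**Claim 6.** *Suppose that passes $0,\dots,i-1$ cover exactly $\mathcal R(3i,h)$ in columns $a,\dots,b-1$.*

1. *A plain pass can be added so that the covered region becomes $\mathcal R(3i+3,h)$.*
2. *If every cut in $J$ is a peak of $h$, then a pair marked at $J$ can be added so that the covered region becomes $\mathcal R(3i+6,h')$. Here $h'$ is the shape equal to $h-2$ on $J$ and to $h$ elsewhere.*

*In both cases, each added pass $i'$ crosses every unmarked cut $j$ in row $3i'+2h(j)$.*

*Proof.* For a plain pass, the stated crossings place its bar in each column on the three lowest free points.

Draw the passes of a pair in the same way, except at cuts $j\in J$. For such a cut, let $y=3i+2h(j-1)$, which is the lowest free row in columns $j-1$ and $j$. The two passes cross cuts $j\pm1$ in rows $y$ and $y+3$. Let them cross cut $j$ in rows $y+1$ and $y+2$, respectively. Their short bars then cover rows $y,\dots,y+3$ of both columns. The next free row is $y+4=3i+6+2h'(j)$, as required. ∎

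We say that the pair ***lowers*** the cuts in $J$.

### 3.6 Putting Gadgets Together

**Sliders.** A ***slider*** is a group of ten consecutive passes.

- Its upper five passes go through a shifter in columns 7–16.
- Its lower five passes go through an upside-down shifter in columns 6–15.
- At the right end, the passes go through the mirror images of these shifters under $x\mapsto s-3-x$.

With this placement, every pass leaves its shifters in the rows used by the standard zig-zag. The two middle passes of the slider are its two $A$ paths, and they form a marked pair. The other eight passes are plain between the shifters.

A slider is in ***state $\sigma\in\{0,1\}$*** if its left shifters are in state $\sigma$ and its right shifters are in state $1-\sigma$. By Claim 5, the two states are foldings of the same ten paths. Changing from state 0 to state 1 moves four tall bars of each $A$ path out of the left shifter, and four into the right shifter. So a pair marked at $J$ in state 0 is marked at $J+4$ in state 1. The $B$ paths move the other way, which has no visible effect because they are plain.

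We use the following sliders, listing their marked cuts in state 0.

- Each variable $x$ has a ***variable slider***, marked at $\{k_c: x\text{ occurs in clause }c\}$.
- Each clause $c$ has two ***reset sliders*** $r_c$ and $r'_c$, each marked at $\{k_c-5,\ k_c-3\}$.

Order the variable sliders arbitrarily from bottom to top. Insert $r_c$ between the first and second variables of clause $c$, and $r'_c$ between the second and third.

**Fixed pairs.** There are three more marked pairs. Each is marked at a whole range of cuts, except for some ***holes*** for each clause $c$.

| Pair | Marked cuts | Holes |
|---|---|---|
| $Z_1$ | even cuts in $[a+4,b-4]$ | $k_c,\ k_c+4$ |
| $Z_2$ | odd cuts in $[a+3,b-3]$ | $k_c-5,\ k_c-3,\ k_c-1,\ k_c+1$ |
| $Z_3$ | even cuts in $[a+2,b-2]$ | $k_c$ |

There are $7M$ holes in total, and the sliders have $7M$ marked cuts in total.

From bottom to top, the passes are the pedestal, $Z_1$, the sliders, enough plain passes to bring the total to $m$, then $Z_2$, and finally $Z_3$.

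**Walls.** Caps of height 6 in columns $0,1$ join passes $(0,1),(2,3),\dots,(m-2,m-1)$. Caps of height 6 in columns $s-4,s-3$ join passes $(1,2),\dots,(m-3,m-2)$. One cap of height $s$ in columns $s-2,s-1$ joins passes $0$ and $m-1$.

Adapters connect the caps to the shifters. A pass without shifters has adapters in columns 2–5 and in their mirror images. The right adapters of passes $0$ and $m-1$ are two columns wider, so that they reach the large cap.

**The chains.** Put every slider in state 0. Between its shifters or adapters, draw each pass $i\ge1$ as the standard zig-zag in band $i$, except that it crosses its marked cuts in row $3i+1$. We call the result the ***reference drawing***. It overlaps itself at the pedestal, but it is a closed walk, and $C$ is the closed chain with the same angles. Every segment has length 1 or 2.

Compared with a drawing in which each pass fills its band, the pedestal adds $6w-24$ vertices. There are $(w/2-3)+(w/2-2)+(w/2-1)$ marked cuts in total, and each removes four vertices. These amounts cancel, so $C$ has $s^2$ vertices.

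To obtain $C'$, delete the edge from $(s-2,1)$ to $(s-1,1)$ in the large cap. Both end segments of $C'$ are bars. The construction takes polynomial time.

### 3.7 Correctness

**Claim 7.** *If the instance has a solution, then $C$ fills the square.*

*Proof.* Put a variable slider in state 1 if its variable is true, and in state 0 otherwise. For each clause, exactly one of its reset sliders goes in state 1. This is $r_c$ if the first variable of the clause is false, and $r'_c$ otherwise. In either case, this slider lies between the two false variables of the clause.

Outside columns $a,\dots,b-1$, the walls, shifters, and zig-zags cover every point once. Inside these columns, we start from the pedestal and add the passes by Claim 6. We must check that every marked cut is a peak at the time it is lowered.

The pair $Z_1$ lowers peaks of $h_0$ from 4 to 2. After that, the odd cuts in $[a+3,b-3]$ have value 3. The even cuts in $[a+2,b-2]$ have value 2, except that $k_c$ and $k_c+4$ still have value 4.

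Now fix a clause and write $k=k_c$.

- The true variable lowers $k+4$ from 4 to 2. Both neighbors of this cut keep the value 3 until $Z_2$.
- The reset slider in state 0 lowers $k-5$ and $k-3$ from 3 to 1. Their neighbors keep the value 2 until $Z_3$.
- The remaining three sliders act in the following order. The first false variable lowers $k$ from 4 to 2. The reset slider in state 1 then lowers $k-1$ and $k+1$ from 3 to 1. The second false variable then lowers $k$ from 2 to 0.

Each of these steps lowers peaks. Next, $Z_2$ lowers the remaining odd cuts from 3 to 1, and $Z_3$ lowers the remaining even cuts from 2 to 0. These are again peaks. The final shape is flat, so the passes cover exactly rows $0,\dots,3m-1$. ∎

For the converse, fix any filling by $C'$. After transposing the square if necessary, bars are vertical, so Claim 4 applies.

The ***nominal column*** of a bar is its column in the reference drawing. Its ***displacement*** is its actual column minus its nominal column. The ***core*** of a pass is the subchain from its bar in nominal column $K$ to its bar in nominal column $s-1-K$. Each core has three parts:

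- the ***left run***, with $L=a-K=s-2K-3w$ bars, in nominal columns less than $a$;
- the ***middle***; and
- the ***right run***, with $2w$ bars, in nominal columns at least $b$.

The ***outer end*** of a left run is its bar in nominal column $K$. The opposite end is its ***inner end***.

**Claim 8.** *After reflecting the filling left to right if necessary, the following hold. Every left run has its outer end on the left and meets column $a-K-1$. Every right run meets column $b+K$. Every middle lies in columns $a-K,\dots,b+K-1$.*

*Proof.* By Claim 4, every left run meets all of the columns $s-L,\dots,L-1$. There are $m$ left runs and each column has $3m$ points, so the left runs fill these columns.

Each left run has one end in a column at most $s-L$ and the other in a column at least $L-1$. The distance between these two sides is $2L-s-1=s-4K-6w-1$. This exceeds $7w$, because $s\ge18w$.

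A pass has at most $3K+150$ vertices on either side of its core, not counting the large cap. So the subchain between the cores of passes $i$ and $i+1$ has fewer than $480\le w$ edges. Their left runs are therefore joined in one of two ways:

- outer end to outer end, by fewer than $w$ edges; or
- inner end to inner end (only when $i\ge1$), by a subchain with at most $2(w+2w)+w=7w$ horizontal edges.

In both cases the joined ends lie on the same side. Hence all outer ends lie on the same side, and we may assume it is the left.

The rest of each core is attached to an inner end and avoids the filled columns. So it lies in columns at least $L=a-K$. A run of $2w$ bars within columns $L,\dots,s-1$ must meet column $s-2w=b+K$, so the $m$ right runs fill that column. Each middle is attached to its left run and avoids that column, so it lies to the left of it. ∎

Let $\Sigma$ be the set of columns $a+3K,\dots,b-3K-1$, and let $n=w-6K$ be its size.

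Consider the core of a pass $i\ge1$. It starts to the left of $\Sigma$, reaches the right of $\Sigma$, and moves by one column from each bar to the next. Take its first bar to the right of $\Sigma$, and the last earlier bar to the left of $\Sigma$. The bars strictly between these two form the ***block*** of pass $i$. The block lies in $\Sigma$ and has at least $n$ bars.

**Claim 9.** *Every column of $\Sigma$ consists of one bar from each block and one bar from each of the three runs of the pedestal. The bars of block $i$ share one displacement $d_i$. For the passes of marked pairs, $|d_i|\le3K$, and moreover:*

1. *in a slider, the block contains all short bars of the core;*
2. *in a fixed pair, the block contains the two tall bars at each hole, and all its other bars are short.*

*Proof.* Each of the three runs of the pedestal has $w-6$ bars. By Claim 8, each lies within columns $a-K,\dots,b+K-1$. So each meets every column of $\Sigma$, and together they cover $9n$ points there.

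Next we give a bound $\sigma_i$ on the number of short bars among any $n$ consecutive bars of core $i\ge1$. For a pass outside the fixed pairs, let $\sigma_i$ be the total number of short bars in its core.

For a pass of a fixed pair with $t$ holes, let $\sigma_i=n-2t$. To verify this bound, call the bars from its first short bar to its last short bar its *range*. The tall bars in the range are the $2t$ bars at the holes. They have nominal columns in $[a+6K,b-6K-1]$, so they are among the first $n-1$ bars of the range and also among the last $n-1$. Thus $n$ consecutive bars inside the range include exactly $n-2t$ short bars. Any other $n$ consecutive bars include fewer.

The number of holes equals the number of marked cuts of sliders, so $\sum_i\sigma_i=6n$. The first $n$ bars of block $i$ cover at least $3n-\sigma_i$ points. Altogether we have found at least
$$9n+3n(m-1)-6n=sn$$
points in $\Sigma$, which is all of them.

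So equality holds throughout: block $i$ has exactly $n$ bars, and exactly $\sigma_i$ of them are short. In particular, the block advances one column per bar. Its bars and the two bars flanking it therefore have a common displacement $d_i$. Statements 1 and 2 follow as well.

For a fixed pair, the block lies in the range, whose nominal columns are between $a$ and $b$. This gives $|d_i|\le3K$.

For the pair of a slider, the part of the core before the first short bar is a run. It points to the right by Claim 8, and it ends with a bar of displacement $d_i$. Its first bar has nominal column $K$ and actual column at least 0, so $d_i\ge-K$. Likewise, the part after the last short bar is a run that starts with a bar of displacement $d_i$. It starts in a column at most $b-3K$ and meets column $b+K$, so it also points to the right. Its last bar has nominal column $s-1-K$, so $d_i\le K$. (We may assume that every variable occurs in some clause, so that every slider has short bars.) ∎

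*Proof of Theorem 3.* By Claim 7, it remains to extract a solution from the filling by $C'$.

The column parity changes exactly along horizontal edges, and the row parity changes exactly along vertical edges. Hence all displacements have the same parity. Since $s$ is even, we may also reflect the filling top to bottom so that every vertex has the same row parity as in the reference drawing.

Count the points in even rows of one column of $\Sigma$.

- The three bars of the pedestal contribute $2+1+2=5$.
- Each of the $m/2$ odd-numbered passes contributes 1, whether its bar is tall or short.
- Each of the $m/2-1$ even-numbered passes other than pass 0 contributes 2 if its bar is tall, and 1 if it is short.

The total must be $3m/2$. So exactly three even-numbered passes have a short bar in this column.

Every marked pair contains exactly one even-numbered pass, which we call its representative. There are three fixed pairs. Therefore, in each column of $\Sigma$, the number of slider representatives with a short bar equals the number of fixed representatives with a tall bar.

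By Claim 9, a marked cut $j$ of a slider whose representative has displacement $d$ contributes to the first count in columns $j+d-1$ and $j+d$. A hole of a fixed pair contributes in the same way to the second count. All these columns lie in $\Sigma$. The indicator functions of distinct pairs of adjacent columns are linearly independent. So the displaced marked cuts of the sliders and the displaced holes form the same multiset.

The displaced cuts belonging to clause $c$ lie within $4K$ of $k_c$, so different clauses do not mix. All displacements have the same parity, so the nominally even cuts do not mix with the nominally odd ones.

Let $e_1$ and $e_3$ be the displacements of the representatives of $Z_1$ and $Z_3$. Let $d(x)$ be the displacement of the representative of the slider for variable $x$. For every clause $\{x,y,z\}$, comparing the nominally even cuts gives
$$\{d(x),d(y),d(z)\}=\{e_1,\ e_1+4,\ e_3\}\qquad\text{as multisets.}$$
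Choose $e\in\{e_1,e_1+4\}$ with $e\ne e_3$, and make a variable $x$ true exactly when $d(x)=e$. Then every clause has exactly one true variable. ∎

## 4 HP Optimal Folding is NP-complete, Even if Every Vertex is Hydrophobic

In the fixed-angle HP model of [3], each vertex of an open chain is labeled H or P. A ***contact*** is a pair of H vertices at distance 1 that are not joined by an edge. The problem is to decide whether some noncrossing configuration has at least a given number of contacts. Without fixed angles the problem is NP-complete [2], but its all-H case is easy. With fixed angles, this case is already hard.

**Theorem 10.** *HP optimal folding of fixed-angle orthogonal equilateral open chains is NP-complete, even if every vertex is H and every segment has length at most 2.*

*Proof.* Label every vertex of $C'$ with H. Suppose a noncrossing configuration meets $p$ rows and $q$ columns. Then it has at most $2s^2-p-q$ pairs of vertices at distance 1. Since $pq\ge s^2$, we have $p+q\ge2s$, with equality only if the configuration fills an $s\times s$ square. A filling has exactly $2s^2-2s$ such pairs, of which $s^2-1$ are edges. So $(s-1)^2$ contacts are possible if and only if $C'$ fills the square. ∎

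## 5 Flattening Closed Chains is NP-complete, Even with Only Four Long Segments

We now remove the box. The frame below adapts the residue argument of [3], using modulus 3 instead of 5.

**Theorem 11.** *Deciding whether a fixed-angle orthogonal equilateral closed chain has a noncrossing configuration in the plane is NP-complete, even if all but four of its segments have length at most 6.*

*Proof.* In the reference drawing and in the filling of Claim 7, the chain $C$ has a short bar from $u=(0,0)$ to $v=(0,1)$. Delete this bar and scale the remaining path by 3, so that its segments have length 3 or 6.

Put $X=3s-2$. Reconnect $u$ to $v$ by a ***frame*** with the lengths and angles of the path
$$u=(0,0),\ \ (0,-1),\ \ (X,-1),\ \ (X,X),\ \ (-1,X),\ \ (-1,3),\ \ (0,3)=v.$$
Give $u$ the angle $90^\circ$ and $v$ the angle $180^\circ$. The first piece of the frame is a segment of length 1, and the last piece becomes part of a segment of length 4. So only four segments are longer than 6.

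If the instance has a solution, then the scaled filling of Claim 7 together with the frame is a noncrossing configuration.

Conversely, take any noncrossing configuration, with $u$ at the origin and the first piece of the frame vertical. The scaled path moves by multiples of 3. So the signed lengths of the three horizontal pieces of the frame sum to $0$ modulo 3, and so do those of the three vertical pieces.

In the drawing above, the horizontal pieces have signed lengths $3s-2,\ -(3s-1),\ 1$, all congruent to $1$. The vertical pieces have signed lengths $-1,\ 3s-1,\ -(3s-5)$, all congruent to $-1$. Three residues $\pm1$ sum to $0$ modulo 3 only when they are equal. Hence, up to reflections, the frame is as drawn.

The frame and the line segment $uv$ bound a simple polygon. The scaled path leaves $v$ to the right, into the interior of this polygon. It cannot cross the frame. It also cannot cross $uv$, because it follows the grid lines of $3\mathbb Z^2$, on which $u$ and $v$ are neighbors. So it stays in the polygon, whose points in $3\mathbb Z^2$ form the set $\{0,3,\dots,3s-3\}^2$.

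Scaling back and restoring the bar $uv$ gives a filling by $C$. By Section 3.7, the instance has a solution. ∎

We do not know whether the four long segments can be avoided. That is, it remains open whether flattening a closed chain in the unbounded plane is NP-hard when all segment lengths are bounded by a constant.

## References

[1] Z. Abel, E. D. Demaine, M. L. Demaine, S. Eisenstat, J. Lynch, and T. B. Schardl. Finding a Hamiltonian path in a cube with specified turns is hard. *Journal of Information Processing* 21(3):368–377, 2013.

[2] P. Crescenzi, D. Goldman, C. Papadimitriou, A. Piccolboni, and M. Yannakakis. On the complexity of protein folding. *Journal of Computational Biology* 5(3), 1998.

[3] E. D. Demaine, H. Ito, J. Lynch, and R. Uehara. Computational complexity of flattening fixed-angle orthogonal chains. *Computing in Geometry and Topology*, doi:10.57717/cgt.v2i2.34. arXiv:2212.12450.

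[4] M. R. Garey and D. S. Johnson. *Computers and Intractability: A Guide to the Theory of NP-Completeness.* W. H. Freeman, 1979.

[5] MIT Hardness Group, N. Anchaleenukoon, A. Dang, E. D. Demaine, K. Ji, and P. Saengrungkongka. Complexity of 2D Snake Cube puzzles. In *Proc. 36th Canadian Conference on Computational Geometry*, 2024. arXiv:2407.10323.

[6] T. J. Schaefer. The complexity of satisfiability problems. In *Proc. 10th ACM Symposium on Theory of Computing*, pages 216–226, 1978.
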